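\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crimp}{Crimp}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lems}{Lemma}[subsection]
\newtheorem{props}[lems]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{paras}[lems]{}

\theoremstyle{remark}
\newtheorem{remarksub}[lems]{Remark}

\title{Reducible curves in proper moduli spaces}
\author{Claude}
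\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We ask whether worse singularities can take the place of extra
  irreducible components in a proper moduli space of curves.  In
  characteristic zero, we prove that an open substack of the stack of
  reduced curves of genus $g\geq 2$ which contains a smooth curve and
  has a proper good moduli space must contain a curve with at least
  $2g-2$ components.  The bound is sharp for every $g$.  We also prove
  that no open substack of the stack of integral rational curves of
  $\delta$-invariant $d\geq 3$ contains a nodal curve and has a proper
  good moduli space.
\end{abstract}

\section{Introduction}

In \cite{smyth}, Smyth posed the problem of classifying the
compactifications of the moduli space of curves whose boundary points
are again reduced curves.  He solved it for the \emph{stable}
compactifications, which are separated stacks of curves whose rational
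components have at least three distinguished points.  Outside this class
there are results in low genus, such as the classification of Gorenstein
compactifications in genus one \cite{bkn}.  It is also natural to
replace separatedness of the stack by the existence of a proper good
moduli space, as in \cite{fedorchuk-smyth} and
\cite[\S 6]{alper-hl}.  Zhang \cite{zhang} has shown that a stack of
finite type has only finitely many open substacks with such a space, but
this does not say which curves they contain.

A basic question here is whether reducible curves can be avoided by
allowing arbitrary singularities.  With one marked point they can: Smyth
obtains a compactification of $\mc M_{g,1}$ by contracting every
unmarked component \cite[\S 1]{smyth}.  The same question arises for
singular rational curves.  Dai, Halpern-Leistner, Sun, Tang and Veliz
\cite{crimp} recently constructed proper good moduli spaces of
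semistable integral rational curves with \emph{unibranch} singularities.
Their construction leaves out the nodal curves.

We answer the question for $\mc M_g$, in a sharp quantitative form, and
for rational curves.  I do not know of either case being recorded as a
formal conjecture, and the results below do not amount to a full
classification.  Throughout, $k$ is an algebraically closed field of
characteristic zero.  For $g\geq 2$, let $\mc V_g$ be the closure of
$\mc M_g$, with its reduced structure, in the stack of proper,
geometrically reduced and connected curves of arithmetic genus $g$
over $k$.

\begin{defn}
  A \emph{modular model} of $\mc M_g$ is a nonempty open substack
  $\mc U\subset\mc V_g$ admitting a good moduli space, in the sense of
  \cite{alper}, which is proper over $k$.
\end{defn}

A modular model need not contain every smooth curve, and its curves may
have infinite automorphism groups.  If an open substack of the stack of
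all reduced curves contains a smooth curve of genus $g$ and has a proper
good moduli space, then its intersection with $\mc V_g$ is a modular
model, by \cite[Lemma 4.14]{alper}.

\begin{thm}\label{T:components}
  Let $g\geq 2$.  Every modular model of $\mc M_g$ contains a curve with
  at least $2g-2$ irreducible components.  In particular, no modular
  model consists of irreducible curves.
\end{thm}

A Deligne--Mumford stable curve has at most $2g-2$ components, so the
bound is sharp.  For Smyth's stable compactifications the theorem
follows from his classification: the components to be contracted form a
proper subset of the dual graph invariant under its automorphisms, and
so nothing is contracted when the graph is vertex-transitive.  We also
use symmetry, in the form of a Galois action on a degenerating curve.
Symmetry alone gives the bound $g-1$.  To reach $2g-2$ we identify the
one remaining candidate for the limit and show that it violates
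separatedness.

For the second result, let $\Crimp^d(\P^1)$ be the space of finite
birational morphisms $\nu:\P^1\to Y$ for which
$\nu_\ast\ms O_{\P^1}/\ms O_Y$ has length $d$.  It is a proper algebraic
space \cite[Theorem 2.3]{crimp}, and its $\PGL_2$-orbits are the
integral rational curves of $\delta$-invariant $d$.

\begin{thm}\label{T:rational}
  Let $d\geq 3$.  No open substack of $[\Crimp^d(\P^1)/\PGL_2]$ which
  contains a nodal curve has a proper good moduli space.
\end{thm}

Thus no stability condition extends the proper moduli spaces of
\cite{crimp} so as to include a nodal curve.  The proof shows that the
existence of limits forces the ordinary $(d+1)$-fold point to appear,
while their uniqueness forbids it.

\section{Limits}\label{S:limits}

This section supplies limits which are invariant under the Galois group
of the residue field, and describes a limit of smooth curves by
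valuations.

\subsection{Limits in stacks with a good moduli space}

Let $\mc U$ be an algebraic stack of finite type over $k$ with separated
diagonal and affine stabilizers, and let $\pi:\mc U\to M$ be a good
moduli space with $M$ proper over $k$.

\begin{paras}\label{P:facts}
  We use the following known results.
  \begin{enumerate}
  \item The formation of $\pi$ commutes with base change, and $\pi$
    sends disjoint closed substacks to disjoint closed subsets
    \cite[Proposition 4.7, Theorem 4.16]{alper}.
  \item The diagonal of $\mc U$ is affine, and $M$ has a Nisnevich cover
    by affine schemes over each of which $\mc U$ becomes
    $[\spec A/\GL_n]$ for some $A$ and $n$ \cite[Theorem 6.1]{ahr}.
  \item Let $\kappa\supset k$ be a field and let
    $\xi\in\mc U(\kappa(\!(\tau)\!))$.  For some $N$, the point $\xi$
    extends to the root stack
    $[\spec\kappa[\![\tau^{1/N}]\!]/\mu_N]$.  This is the root stack
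    valuative criterion of Bejleri, Inchiostro and Satriano \cite{bis},
    applied to the $\kappa[\![\tau]\!]$-point of $M$ which extends
    $\pi(\xi)$.
  \item Let $V$ be a representation of $\GL_n$ over a perfect field
    $\kappa$, and let $x\in V$.  There is a cocharacter $\lambda$
    defined over $\kappa$ such that $\lim_{s\to 0}\lambda(s)x$ exists
    and has closed orbit over $\bar\kappa$ \cite[\S 4]{kempf}.
  \end{enumerate}
\end{paras}

\begin{props}\label{P:closed-limit}
  Let $\xi\in\mc U(\kappa(\!(\tau)\!))$.  For some $N$, the point $\xi$
  extends to a point of $\mc U(\kappa[\![\tau^{1/N}]\!])$ whose
  geometric special point is closed in $\mc U_{\bar\kappa}$.
\end{props}
\begin{proof}
  By \ref{P:facts}(3), after replacing $\tau$ by a root we may assume
  that $\xi$ extends over $R=\kappa[\![\tau]\!]$.  Since $R$ is
  henselian, the extension lifts to one of the stacks
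  $[\spec A/\GL_n]$ in \ref{P:facts}(2), and then to an $R$-point $x$ of
  $\spec A$.  Embed $\spec A$ equivariantly as a closed subscheme of a
  representation, and choose $\lambda$ as in \ref{P:facts}(4) for the
  reduction $\bar x$ of $x$.

  Write $x=\sum x_i$, with $x_i$ of weight $i$ under $\lambda$.  The
  $x_i$ with $i<0$ are divisible by $\tau$.  If $N$ exceeds the absolute
  values of all the weights, then
  $\lambda(\tau^{1/N})x=\sum\tau^{i/N}x_i$ is integral and reduces to
  $\bar x_0=\lim_{s\to0}\lambda(s)\bar x$.  This point has closed orbit.
  Its image is therefore closed in a geometric fiber of $\pi$, and hence
  in $\mc U_{\bar\kappa}$.
\end{proof}

Let $\mc Z\subset\mc U$ be the closed locus of points with infinite
stabilizer, and put $\mc U^s=\pi^{-1}(M\setminus\pi(\mc Z))$.

\begin{lems}\label{L:stable}
  The substack $\mc U^s$ is open and separated.  Every closed point of
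  $\mc U_{\bar\kappa}$ with finite stabilizer lies in
  $\mc U^s_{\bar\kappa}$.
\end{lems}
\begin{proof}
  Openness and the last assertion follow from \ref{P:facts}(1).
  \'Etale locally on $M\setminus\pi(\mc Z)$, the stack $\mc U^s$ is
  $[\spec A/\GL_n]$ with all stabilizers finite.  The orbits then have
  the same dimension, so they are closed, every point is properly
  stable, and the action is proper \cite[Corollary 2.5]{git}.  Thus
  $\mc U^s$ is separated over the separated space $M$.
\end{proof}

These results apply to a modular model.  Indeed, $\mc V_g$ is locally of
finite type with separated, quasi-compact diagonal
\cite[Appendix B]{smyth}, and a modular model is quasi-compact because
its moduli space is.  A smooth curve of genus $g\geq2$ has finite
automorphism group.  For a singular curve, the identity component of the
automorphism group fixes a point on each component of the normalization,
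so it embeds in a product of copies of $\PGL_2$ and is affine.

\subsection{Families with reduced special fiber}

Let $R$ be a complete discrete valuation ring and $C$ a smooth, proper,
geometrically connected curve over its fraction field.  A proper flat
extension $\ms Y$ of $C$ over $R$ is projective, since an ample line
bundle on the special fiber lifts.  If the special fiber is reduced,
then $\ms Y$ is normal, and the components of the special fiber define a
finite set $S(\ms Y)$ of valuations of the function field of $C$.  The
next lemma is standard.  The same use of normality gives the uniqueness
of reduced limits of finite morphisms in \cite[\S 2]{alexeev-knutson}
and \cite[\S 3.2]{lieblich}.

\begin{lems}\label{L:unique}
  Let $\ms Y_1$ and $\ms Y_2$ be proper flat extensions of $C$ with
  reduced special fibers.  The identity of $C$ extends to an isomorphism
  $\ms Y_1\cong\ms Y_2$ if and only if $S(\ms Y_1)=S(\ms Y_2)$.
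\end{lems}
\begin{proof}
  Necessity is clear.  For sufficiency, let $\ms W$ be the normalization
  of the closure of $C$ in $\ms Y_1\times_R\ms Y_2$.  A component of the
  special fiber of $\ms W$ is not contracted by both projections.  Its
  valuation thus belongs to $S(\ms Y_1)=S(\ms Y_2)$, and so it is
  contracted by neither.  The projections are therefore finite and
  birational, and their targets are normal.
\end{proof}

\section{Modular models of $\mc M_g$}\label{S:Mg}

\subsection{Curves with an elliptic singularity}

Let $T=\Gm^{g-1}$.  For $c\in T$ we define a curve $Y_c$.  Its
normalization is a disjoint union of projective lines
$P_1,\dots,P_{g-1}$ with coordinates $y_1,\dots,y_{g-1}$.  It has one
singular point, whose preimage consists of the points $0$ and $\infty$
of all the lines.  The local ring at this point consists of the tuples
$(f_i)$ for which the $2g-2$ values $f_i(0)$, $f_i(\infty)$ are equal
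and
\begin{equation}\label{E:elliptic}
  \sum_{i=1}^{g-1}\left(\frac{df_i}{dy_i}(0)
  +c_i\,\frac{df_i}{d(y_i^{-1})}(\infty)\right)=0 .
\end{equation}
This is an elliptic $(2g-2)$-fold point in the sense of
\cite{smyth-elliptic}.  We have imposed $2g-2$ linear conditions, which
are independent for every $c$.  Hence the $Y_c$ form a flat family over
$T$ of curves of arithmetic genus $(2g-2)-(g-1)+1=g$.

\begin{lems}\label{L:finite-aut}
  The automorphism group of $Y_c$ is finite.
\end{lems}
\begin{proof}
  A subgroup of finite index preserves every branch of the singular
  point, and so acts by $y_i\mapsto s_iy_i$.  It multiplies the two
  terms of index $i$ in \eqref{E:elliptic} by $s_i$ and $s_i^{-1}$.  To
  preserve the equation up to a scalar we need $s_i^2=1$.
\end{proof}

The next lemma is a case of Smyth's contraction of genus one subcurves
\cite[\S 2]{smyth-elliptic}.  We give the proof because we need the
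value of $c$.

\begin{lems}\label{L:contract}
  Let $L\supset k$ be algebraically closed.  Let $\ms C$ be a regular
  semistable curve over $L[\![\tau]\!]$ with smooth generic fiber and
  special fiber $E\cup P_1\cup\dots\cup P_{g-1}$.  Assume that $E$ is a
  cycle of smooth rational curves, and that the $P_i$ are the
  exceptional curves obtained by blowing up distinct singular points
  $x_ix_i'=u_i\tau^2$, with $u_i\in L^\times$.  Let $\omega$ generate
  the dualizing sheaf of $E$.  Then the contraction $\ms C\to\ms Y$ of
  $E$ has special fiber $Y_c$, where
  $$c_i=u_i\cdot\frac{\omega}{dx_i}(0)\cdot\frac{\omega}{dx_i'}(0).$$
\end{lems}
\begin{proof}
  The contraction exists and is normal \cite[\S 6.7]{blr}.  Its special
  fiber $Y$ is Cohen--Macaulay and generically reduced, hence reduced.
  It has genus $g$, normalization $\coprod P_i$, and one singular point
  $p$, whose $\delta$-invariant must therefore be $2g-2$.  It is thus
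  enough to show that $\ms O_{Y,p}$ is contained in the local ring of
  $Y_c$.

  Lift an element of the maximal ideal of $\ms O_{Y,p}$ to $\ms Y$, and
  pull it back to a function $F$ on a neighborhood of $E$.  As $F$
  vanishes on $E$, the function $F/\tau$ is regular near $E$, apart from
  at most simple poles along the $P_i$.  At one point of $E\cap P_i$ we
  have local coordinates $x_i$ and $y=\tau/x_i$, with $E=\{y=0\}$.
  Write $F=yF_1$, so that $F/\tau=F_1/x_i$.  The residue of
  $(F/\tau)|_E\cdot\omega$ at this point is
  $$w\,F_1(0,0)=w\,\frac{d(F|_{P_i})}{dy}(0),\qquad
  w=\frac{\omega}{dx_i}(0)\neq0 .$$
  The same holds at the other point, with $y'=\tau/x_i'$ and
  $w'=(\omega/dx_i')(0)$.  The sum of all these residues is zero.  Put
  $y_i=y/w$.  Since $yy'=u_i^{-1}$, we have $y_i^{-1}=u_iwy'$, and the
  relation becomes \eqref{E:elliptic} with $c_i=u_iww'$.
\end{proof}

\begin{props}\label{P:nonseparated}
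  Every $Y_c$ lies in $\mc V_g$.  No separated open substack of
  $\mc V_g$ contains a curve $Y_c$, over any extension of $k$.
\end{props}
\begin{proof}
  Fix an irreducible rational curve with $g$ nodes and normalization
  $B$.  In its universal deformation the nodes have equations
  $x_ix_i'=q_i$, where $q_1,\dots,q_g$ are part of a system of
  coordinates on the base \cite{deligne-mumford}.  Given
  $u\in(k^\times)^g$, set $q_i=u_i\tau^2$, set the other coordinates to
  zero, and blow up the nodes.  This gives a regular semistable curve
  over $k[\![\tau]\!]$ with smooth generic fiber and special fiber
  $B\cup P_1\cup\dots\cup P_g$.

  For $j=1,2$, let $\ms Y_j$ be the contraction of the cycle
  $B\cup P_j$.  A generator of the dualizing sheaf of this cycle
  restricts on $B$ to a form with simple poles over the $j$th node, and
  we may take that form to be independent of $u$.  By \ref{L:contract},
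  the special fiber of $\ms Y_j$ is $Y_{c^j(u)}$, where
  $$c^j(u)=(w_{ij}u_i)_{i\neq j}$$
  for constants $w_{ij}\in k^\times$.  Both maps $c^j:\Gm^g\to T$ are
  surjective.  Thus the family $(Y_c)$ defines a morphism
  $T\to\mc V_g$.

  Suppose that an open substack $\mc W\subset\mc V_g$ contains some
  $Y_c$.  Its preimage in $T$ is open and dense, so it contains both
  $c^1(u)$ and $c^2(u)$ for general $u$.  Then $\ms Y_1$ and $\ms Y_2$
  are $k[\![\tau]\!]$-points of $\mc W$ with the same generic fiber.
  The valuation of $P_2$ lies in $S(\ms Y_1)$ but not in $S(\ms Y_2)$.
  The identity of the generic fiber therefore does not extend, and
  $\mc W$ is not separated.
\end{proof}

\subsection{A twisted M\"obius ladder}

We now construct a general curve of genus $g$ all of whose
Galois-invariant limits have many components.  Degenerations to
symmetric graphs are used in a related way in \cite{llss}, to study the
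section conjecture for the generic curve.

\begin{paras}\label{P:ladder}
  Put $m=2g-2$ and $G=\Z/m$.  Take projective lines $L_j$ for $j\in G$.
  Glue $\infty\in L_j$ to $0\in L_{j+1}$, and glue $1\in L_j$ to
  $1\in L_{j+g-1}$.  The result is a stable curve of genus $g$ with $m$
  \emph{rim nodes}, of the first kind, and $g-1$ \emph{rung nodes}, of
  the second.  The group $G$ acts by shifting the index.  It permutes
  the lines freely, and also the rim nodes.  It permutes the rung nodes
  transitively, and the element $\sigma$ of order two fixes each of them
  and exchanges its branches.

  The universal deformation has base $\spec A$, with
  $A=k[\![q_e]\!]$, where $e$ runs over the $3g-3$ nodes and the node
  $e$ has equation $x_ex_e'=q_e$.  The group $G$ acts on this family and
  permutes the ideals $(q_e)$.  The line $(q_e)/\mf m_A(q_e)$ is the
  tensor product of the cotangent lines of the two branches at $e$.  If
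  $e$ is a rung node, the involution $\sigma$ exchanges the factors, so
  it acts trivially on this line, and by averaging we may take $q_e$ to
  be $\sigma$-invariant.  We may thus assume that $G$ permutes the
  $q_e$.  After rescaling, we may also assume at each rung node that
  $\sigma$ exchanges $x_e$ and $x_e'$ modulo $\mf m_A+(x_e,x_e')^2$.

  Let $\kappa'=k(u_e)$ be the field of rational functions in variables
  indexed by the nodes.  The group $G$ acts faithfully on it by
  permuting the variables.  Let $\kappa$ be the fixed field.  Pull the
  universal deformation back along the equivariant homomorphism
  $$A\to\kappa'[\![\tau]\!],\qquad q_e\mapsto u_e\tau^2,$$
  where $G$ fixes $\tau$.  By Galois descent we obtain a stable curve
  over $\kappa[\![\tau]\!]$.  Let $C$ be its generic fiber, and let
  $\ms C$ be the regular model obtained by blowing up its nodes.  The
  homomorphism above is injective, as one sees degree by degree, and
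  $\spec A$ is flat over $\overline{\mc M}_g$.  Hence $C$ lies over the
  generic point of $\mc M_g$.

  The geometric special fiber $\ms C_{\bar\kappa}$ consists of a cycle
  $E$ of $2m$ rational curves, made up of the $L_j$ and the exceptional
  curves of the rim nodes, together with the exceptional curves $P_e$ of
  the rung nodes.  The group $\Gamma=\Gal(\bar\kappa/\kappa)$ acts on
  it, and permutes its components through the quotient $\Gamma\to G$.
\end{paras}

\begin{lems}\label{L:orbits}
  The generic points of the curves $P_e$ form a $\Gamma$-orbit with
  $g-1$ elements.  The orbit of any other point of
  $\ms C_{\bar\kappa}$, closed or not, has at least $2g-2$ elements.
\end{lems}
\begin{proof}
  The first assertion is clear.  A point of $E$ lies on at most one
  $L_j$ and on at most one exceptional curve of a rim node.  Its
  stabilizer therefore preserves a component of $E$, and so has trivial
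  image in $G$.  Its orbit has at least $m$ elements.

  It remains to treat a closed point of $P_e\setminus E$.  This curve is
  the affine conic $ss'=u_e$, where $s=x_e/\tau$ and $s'=x_e'/\tau$, and
  $\sigma$ exchanges $s$ and $s'$.  The size of the orbit is a multiple
  of $g-1$.  If it is less than $2g-2$, then the point is fixed by the
  whole stabilizer of $P_e$, which is the preimage of
  $\langle\sigma\rangle$ in $\Gamma$.  Its coordinate $s=a$ then
  satisfies
  $$a\in\kappa',\qquad a\cdot\sigma(a)=u_e .$$
  The $u_e$-adic valuation of $\kappa'$ is $\sigma$-invariant.  It is
  thus even on the left side and equal to $1$ on the right, which is
  impossible.
\end{proof}

\subsection{The proof of \ref{T:components}}

\begin{proof}[Proof of \ref{T:components}]
  Let $\mc U$ be a modular model, and suppose that every curve in
  $\mc U(k)$ has fewer than $2g-2$ components.  The number of geometric
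  components is a constructible function, so the same is true of every
  geometric point of $\mc U$.

  The curve $C$ of \ref{P:ladder} lies in $\mc U$, since it lies over
  the generic point of $\mc M_g$.  By \ref{P:closed-limit}, it extends
  to a family in $\mc U$ over some $\kappa[\![\tau^{1/N}]\!]$ whose
  geometric special fiber $Y$ is closed in $\mc U_{\bar\kappa}$.  Let
  $\ms Y$ be the base change of this family to
  $R=\bar\kappa[\![\tau^{1/N}]\!]$.  The group $\Gamma$ acts on $R$
  through the coefficients.  It acts on both $\ms Y$ and $\ms C_R$, and
  the two actions agree on the common generic fiber.

  The set $S(\ms Y)$ is therefore $\Gamma$-stable.  The centers of its
  elements on $\ms C_R$ form a nonempty $\Gamma$-stable subset of
  $\ms C_{\bar\kappa}$ with fewer than $2g-2$ elements.  By
  \ref{L:orbits}, they are exactly the generic points of the $P_e$.  The
  local rings of $\ms C_R$ at these points are discrete valuation rings,
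  so $S(\ms Y)$ is the set of valuations of the $P_e$.

  Now contract $E$ in $\ms C_{\bar\kappa[\![\tau]\!]}$ and make the base
  change to $R$.  By \ref{L:contract}, the resulting family has special
  fiber $Y_c$ for some $c\in T(\bar\kappa)$.  It has the same set of
  valuations as $\ms Y$, so $Y\cong Y_c$ by \ref{L:unique}.  Thus $Y_c$
  is closed in $\mc U_{\bar\kappa}$.  By \ref{L:finite-aut} and
  \ref{L:stable}, it lies in the separated open substack $\mc U^s$.
  This contradicts \ref{P:nonseparated}.
\end{proof}

\begin{remarksub}
  A weaker bound holds when nonreduced curves are allowed.  Let $\mc U$
  be an open substack of the stack of all proper curves which has affine
  stabilizers and a proper good moduli space, and which contains a
  smooth curve of genus $g$.  Construct $\ms Y$ as above and normalize
  it.  By \ref{L:orbits}, the special fiber of the normalization has at
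  least $g-1$ components.  At most $\mu$ of them lie over a component of
  $Y$ of multiplicity $\mu$.  Hence $Y$ has at least $g-1$ components,
  counted with multiplicity.  I do not know whether $2g-2$ holds in this
  generality.
\end{remarksub}

\section{Integral rational curves}\label{S:rational}

Fix $d\geq3$ and write $X_d=\Crimp^d(\P^1)$.  Let $K=k(\!(\tau)\!)$, and
let $v$ be the valuation on $\bar K$ with $v(\tau)=1$.  We pass to
finite extensions of $K$ as needed.

\subsection{Computing limits with differentials}

\begin{paras}\label{P:forms}
  For a point $\P^1\to Y$ of $X_d$, regard $W=H^0(Y,\omega_Y)$ as a
  $d$-dimensional space of rational $1$-forms on $\P^1$.  The residue
  pairing identifies $W$ with the dual of
  $\nu_\ast\ms O_{\P^1}/\ms O_Y$.  Thus, on an affine line containing
  the preimage of the singular locus, a polynomial $f$ descends to $Y$
  if and only if $\sum_{p\in\A^1}\Res_p(f\eta)=0$ for all $\eta\in W$.
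  In particular $W$ determines the point.  If $Y$ is nodal, then $W$ is
  spanned by the forms $\dlog((z-q)/(z-p))$, where $\{p,q\}$ runs over
  the identified pairs.  We call these $2d$ points \emph{marked}.

  An effective divisor $D$ of degree $d+1$ can be pinched to a point, by
  taking the functions which are constant on the scheme $D$.  We call
  the result the \emph{pinching} of $D$.  It has
  $W=H^0(\P^1,\omega(D))$, which determines $D$.  Performing the
  construction on the universal divisor gives an equivariant morphism
  $$\iota:\P^{d+1}=|\ms O_{\P^1}(d+1)|\to X_d$$
  (cf.\ \cite[\S 2.1]{crimp}).  It is proper and injective, hence
  finite.
\end{paras}

\begin{paras}\label{P:discs}
  The smooth models of $\P^1$ over the valuation ring of $\bar K$
  correspond to the discs $\Delta(a,\gamma)=\{v(z-a)\geq\gamma\}$, with
  $a\in\bar K$ and $\gamma\in\Q$.  A coordinate on the model is
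  $(z-a)/c$, where $v(c)=\gamma$.  Since $X_d$ is proper, a point
  $\xi\in X_d(K)$ has a \emph{limit at} each disc.  It is a point of
  $X_d(k)$, well defined up to $\PGL_2(k)$.

  Suppose that $\xi$ is nodal.  Then the space of forms of the limit is
  the reduction of the lattice of integral forms in $W$.  To see this,
  work over a valuation ring $R$ finite over $k[\![\tau]\!]$, and choose
  a coordinate $w$ on the model in which all marked points lie in $R$.
  Let $h\in R[w]$ be the monic polynomial vanishing on them.  The
  polynomials in $R[w]$ which descend to $Y$ form a subalgebra
  containing $(h)$.  Its cokernel is torsion-free, and so free of rank
  $d$.  The subalgebra therefore defines the extension of $\xi$.  As the
  pairing $(f,f')\mapsto\sum\Res(ff'\,dw/h)$ on $R[w]/(h)$ is perfect,
  the dual of the cokernel is $W\cap R[w]\,dw/h$, as claimed.  To find a
  limit, it is thus enough to exhibit $d$ forms in $W$ with linearly
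  independent reductions.
\end{paras}

Below, $O(z^n)$ denotes $z^n$ times a power series with integral
coefficients.

\begin{lems}\label{L:residue-class}
  Let $\xi$ be nodal, and let $z$ be a coordinate on a smooth model at
  which the limit is the pinching of $D$.  Assume one of the following.
  \begin{enumerate}
  \item The open disc $v(z)>0$ contains no marked point.
  \item Its only marked point is $z=0$, and $0$ has multiplicity one in
    $D$.
  \end{enumerate}
  Then the limit at $\{v(z)\geq\gamma\}$ is a pinching for every
  $\gamma>0$.
\end{lems}
\begin{proof}
  Put $e=0$ in the first case and $e=1$ in the second.  In both cases
  $e$ is the multiplicity of $0$ in $D$.  An integral form in $W$ has an
  expansion $\sum_{j\geq-e}c_jz^j\,dz$ with integral coefficients.
  Since $\omega(D)$ has degree $d-1$, the first $d$ coefficients are
  coordinates on $H^0(\omega(D))$, and hence on the lattice of integral
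  forms.  So this lattice has a basis
  $$(z^j+O(z^{d-e}))\,dz,\qquad -e\leq j<d-e .$$
  Substitute $z=cw$, with $v(c)=\gamma$, and divide by $c^{j+1}$.  The
  reductions are the forms $w^j\,dw$, which span
  $H^0(\omega(e[0]+(d+1-e)[\infty]))$.
\end{proof}

\subsection{A chain of nodes}

Choose distinct $x_0,\dots,x_d\in k$ such that
\begin{equation}\label{E:general}
  \sum_{j<i}\frac{(x_j-x_i)^{d-2}}{\prod_{l\neq i,j}(x_j-x_l)}\neq0
  \qquad\text{for }0<i<d .
\end{equation}
This is possible: as a rational function, each sum has a pole along
$x_0=x_d$, coming from the term $j=0$ alone.  Choose
$q_0,\dots,q_{d-1}$ and $p_1,\dots,p_d$ in $k[\![\tau]\!]$ so that $p_i$
and $q_i$ reduce to $x_i$, and so that $v(p_i-q_i)=1$ for $0<i<d$.  Let
$\xi\in X_d(K)$ be the nodal curve which identifies $q_{l-1}$ with $p_l$
for $1\leq l\leq d$.  We call $\xi$ a \emph{chain}.

\begin{props}\label{P:chain}
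  The limits of a chain at the discs $\Delta(p_i,1/d)$, for $0<i<d$, lie
  in a single $\PGL_2(k)$-orbit.  Its limit at any other disc with a
  center in $K$ is a pinching.
\end{props}
\begin{proof}
  The forms $\eta_l=\dlog((z-q_{l-1})/(z-p_l))$ reduce to a basis of
  $H^0(\omega(D))$, where $D=\sum[x_i]$.  So the limit at $\Delta(0,0)$
  is the pinching of $D$, and the $\eta_l$ are a basis of the lattice
  $\Lambda$ of integral forms on this model.

  Fix $0<i<d$.  We compute the limit at $\Delta(p_i,\gamma)$ for
  $0<\gamma\leq1$.  Translate so that $p_i=0$, and write $q=q_i$.  A
  form in $\Lambda$ has an expansion
  $$\Big(\frac{\beta q}{z(z-q)}+\sum_{j\geq-1}c_jz^j\Big)dz,
  \qquad \beta,c_j\in k[\![\tau]\!],$$
  in which $\beta$ is the residue at $q$.  The first term reduces to
  zero.  As in \ref{L:residue-class}, it follows that
  $c_{-1},\dots,c_{d-2}$ are coordinates on $\Lambda$, which thus has a
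  basis
  $$\theta_j=\Big(z^j+\frac{\beta_jq}{z(z-q)}+O(z^{d-1})\Big)dz,
  \qquad -1\leq j\leq d-2 .$$

  We claim that $\beta_{d-2}$ is a unit.  The residue of
  $\sum a_l\eta_l$ at $q$ is $a_{i+1}$.  Modulo $\tau$, this is the sum
  of the residues of the reduced form at $x_0,\dots,x_i$.  The reduction
  of $\theta_{d-2}$ is a nonzero multiple of
  $(z-x_i)^{d-2}\,dz/\prod_{l\neq i}(z-x_l)$, so the claim is
  \eqref{E:general}.

  After subtracting multiples of $\theta_{d-2}$, we may therefore assume
  that $\theta_j=(z^j+O(z^{d-2}))\,dz$ for $j<d-2$.  Substitute $z=cw$,
  with $v(c)=\gamma$.  After scaling, these $d-1$ forms reduce to
  $w^j\,dw$, for $-1\leq j\leq d-3$.  The remaining form is
  $$\theta_{d-2}=c^{d-1}w^{d-2}\,dw
  +\beta_{d-2}\,\frac qc\,\frac{dw}{w(w-q/c)}+\cdots .$$
  The displayed terms have valuations $(d-1)\gamma$ and $1-\gamma$, and
  the omitted terms have valuation at least $d\gamma$.  There are four
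  cases.
  \begin{itemize}
  \item If $\gamma<1/d$, the last form reduces to a multiple of
    $w^{d-2}\,dw$, and the limit is the pinching of $[0]+d[\infty]$.
  \item If $\gamma=1/d$, it reduces to a multiple of
    $(w^{d-2}+bw^{-2})\,dw$ with $b\neq0$.  Rescaling $w$ makes $b=1$,
    so the orbit of the limit does not depend on $i$.
  \item If $1/d<\gamma<1$, it reduces to a multiple of $w^{-2}\,dw$, and
    the limit is the pinching of $2[0]+(d-1)[\infty]$.
  \item If $\gamma=1$, take $c=q$.  The form reduces to a multiple of
    $dw/(w(w-1))$, and the limit is the pinching of
    $[0]+[1]+(d-1)[\infty]$.
  \end{itemize}

  Now apply \ref{L:residue-class}(2) to $\Delta(0,0)$ at $q_0$ and
  $p_d$, and to $\Delta(p_i,1)$ at $p_i$ and $q_i$.  Together with the
  computation above, this proves the proposition for all discs
  $\Delta(p,\gamma)$ with $p$ marked and $\gamma\geq0$.

  Finally, let $\Delta=\Delta(a,\gamma)$ be any other disc with
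  $a\in K$.  If $\Delta\not\subset\Delta(0,0)$, its model is given in
  the coordinate $1/z$ by a disc inside $v(1/z)>0$, and
  \ref{L:residue-class}(1) applies.  Otherwise, choose a marked point
  $p$ maximizing $n=v(a-p)$.  Then $n$ is an integer and
  $0\leq n<\gamma$.  In particular $n\neq1/d$, so the limit at
  $\Delta(p,n)=\Delta(a,n)$ is a pinching.  The open disc $v(z-a)>n$
  contains no marked point, and \ref{L:residue-class}(1) applies again.
\end{proof}

\subsection{The proof of \ref{T:rational}}

Let $X\subset X_d$ be an invariant open subspace such that $[X/\PGL_2]$
has a proper good moduli space $M$.  The morphism $X\to M$ is
representable and cohomologically affine, hence affine
\cite[\S 3]{alper}.  Theorem \ref{T:rational} follows from the next two
lemmas.

\begin{lems}\label{L:meets}
  If $X$ contains a nodal curve, then it contains a pinching.
\end{lems}
\begin{proof}
  The configurations of $2d$ points whose nodal curve lies in $X$ form a
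  dense open subset of $\A^{2d}$.  The configurations defining chains
  form a nonempty $\tau$-adically open subset of $K^{2d}$, which is
  Zariski dense.  So there is a chain $\xi\in X(K)$.

  By \ref{P:facts}(3), the image of $\xi$ in $[X/\PGL_2]$ extends over a
  root stack of $\spec k[\![\tau]\!]$.  The associated $\P^1$-bundle
  gives a $\Gal(\bar K/K)$-invariant disc $\Delta$ at which the limit of
  $\xi$ lies in $X$.  Since $k$ has characteristic zero, $\Delta$
  contains the average of the conjugates of any of its points, and so it
  has a center in $K$.  By \ref{P:chain}, either the limit at $\Delta$
  is a pinching, or $X$ contains the limits at all the discs
  $\Delta(p_i,1/d)$ with $0<i<d$.

  In the second case we may use $i=1$ and $i=2$, because $d\geq3$.  Put
  $s=\tau^{1/d}$ and $y=(z-p_1)/(z-p_2)$.  Then $y/s$, $y$ and $sy$ are
  coordinates on the models of $\Delta(p_1,1/d)$, $\Delta(0,0)$ and
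  $\Delta(p_2,1/d)$.  Express $\xi$ in the coordinate $y$, and let
  $\lambda$ be the cocharacter which scales $y$.  Both $\lambda(s)\xi$
  and $\lambda(s^{-1})\xi$ extend to $k[\![s]\!]$-points of $X$.  As $M$
  is separated, the extensions have the same image
  $\spec k[\![s]\!]\to M$.  The pullback of $X$ along this morphism is
  an affine scheme, whose coordinate ring is graded by $\lambda$.  For
  $f$ homogeneous of weight $n$, both $s^nf(\xi)$ and $s^{-n}f(\xi)$ are
  integral, and so $f(\xi)$ is integral.  Hence $X$ contains the limit
  at $\Delta(0,0)$, which is a pinching.
\end{proof}

\begin{lems}\label{L:misses}
  The subspace $X$ contains no pinching.
\end{lems}
\begin{proof}
  Suppose that the invariant open set
  $P=\iota^{-1}(X)\subset\P^{d+1}$ is nonempty.  For general
  $a_1,\dots,a_d,b_1,\dots,b_d\in k$, the divisors
  $$D_a=[\infty]+\sum[a_i],\qquad D_b=[0]+\sum[b_i]$$
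  lie in $P$.  Consider the nodal curve over $K$ which identifies $a_i$
  with $b_i/\tau$.  Its space of forms is spanned by the
  $\dlog((z-a_i)/(\tau z-b_i))$.  In the coordinate $z$ they reduce to a
  basis of $H^0(\omega(D_a))$, and in the coordinate $\tau z$ to a basis
  of $H^0(\omega(D_b))$.  Since $M$ is separated, $D_a$ and $D_b$ have
  the same image in $M$.  The tuples $a$ and $b$ are independent, and
  the orbits of the $D_a$ are dense in $P$.  Therefore $P\to M$ is
  constant.

  This morphism is affine, because $P\to X$ is finite, and so $P$ is
  affine.  Its complement in $\P^{d+1}$ is then a hypersurface, whose
  equation is $\SL_2$-invariant because $\SL_2$ has no nontrivial
  characters.  Thus $P$ consists of semistable binary forms.  A form of
  degree $d+1$ with distinct roots is properly stable
  \cite[Proposition 4.1]{git}, so the orbit of any such form in $P$ is
  closed in $P$.  As $d+1>\dim\PGL_2$, there are infinitely many of
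  these orbits in $P$.  Their images under $\iota$ are disjoint closed
  invariant subsets of $X$, which have distinct images in $M$ by
  \ref{P:facts}(1).  This contradicts the constancy of $P\to M$.
\end{proof}

\end{document}
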